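# What randomized trials can establish about interventional (in)direct effects

Claude

*Autonomous unpublished manuscript*

## Abstract

Interventional (in)direct effects are often preferred to natural effects because a trial that randomizes both exposure and mediator could check them. We determine how far this is true, over all adaptive designs. When baseline covariates are continuous, every confidence interval for an interventional effect that is valid by randomization alone also covers the natural effect, without any cross-world assumption. The same holds for every estimand that reduces to the mediation formula under independent errors. For categorical post-baseline variables we find the exact limit of the shortest valid interval. It contains the sharp bounds on the natural effect and can be strictly wider, so interventional effects can be the harder ones to falsify. With a continuous mediator, valid intervals are vacuous. We then determine what restores inference. Without modeling assumptions, a trial of size $n$ resolves about the $n^2$ most frequent covariate profiles. A design that passes one participant's mediator to another attains the minimax rate for every known covariate distribution, and also under Hölder smoothness. These rates require no positivity and do not depend on the dimension of the mediators or intermediate confounders.

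## 1 Introduction

Mediation analysis asks how much of an exposure's effect travels through a given intermediate variable. The natural direct and indirect effects (Robins and Greenland, 1992; Pearl, 2001) answer this question at the level of individuals. Their identification rests on independence between counterfactuals from incompatible interventions. This assumption generally fails when a mediator–outcome confounder is affected by exposure (Avin et al., 2005), and no experiment on exposure and mediator can enforce it. Without it one obtains bounds (Robins and Richardson, 2010; Imai et al., 2013; Miles et al., 2017; Levis and Bonvini, 2026).

Interventional effects replace a person's own counterfactual mediator by a draw from its distribution given baseline covariates (Didelez et al., 2006; VanderWeele et al., 2014). Building on Díaz and Hejazi (2020), Hejazi et al. (2023) extended these effects to stochastic interventions on exposures of any type and constructed efficient estimators. A main argument for this family is that its conclusions can be validated in a randomized trial (see also Moreno-Betancur and Carlin, 2018). Miles (2023) showed that interventional indirect effects need not reflect mediation in any individual, but that criticism leaves their experimental advantage intact.

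The advantage has been justified through identification. Yet a trial is trusted for a stronger reason: randomization alone controls its error rates. For an average treatment effect, this holds however the covariates act. For an interventional effect, the intervention itself involves an unknown conditional distribution, and it is unclear what guarantee remains.

A separate literature studies the limits of inference without smoothness (Donoho, 1988; Robins and Ritov, 1997; Barber, 2020; Shah and Peters, 2020). One of its basic devices hides noise in a rapidly varying function of a covariate. Tao et al. (2026) apply this device to the prediction of individual treatment effects. Ibeling and Icard (2021) and Sutherland (2026) use topological arguments to study what can be verified or tested. Ji et al. (2023) use duality to obtain covariate-assisted bounds that stay valid under misspecification. We borrow all of these ideas. We also use the observation that conditioning on enough information about an individual turns an interventional effect into a natural one (Nguyen et al., 2021; see also Nabi and Benkeser, 2026).

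This paper develops an optimality theory for the experimental validation of interventional effects. With continuous covariates, their advantage disappears and can reverse (Theorems 1, 2 and 4). We characterize the covariate-adjusted estimands that a trial can validate, even when only pointwise asymptotic coverage is required (Theorem 3). We then give minimax rates over all designs, together with a design that attains them (Theorem 5), and locate the transition from bounds to point estimation (Theorem 6). To our knowledge, none of these results was previously available. All proofs are in the Supplementary Materials.

## 2 Mediation analysis in randomized trials

Let $W$ denote baseline covariates with law $\mu$, $A$ the exposure, $L$ the measured intermediate confounders, $Z$ the mediators and $Y$ the outcome. They take values in standard Borel spaces $\mathcal W,\mathcal A,\mathcal L,\mathcal Z,\mathcal Y$, with $\{0,1\}\subseteq\mathcal Y\subseteq[0,1]$. A *model* $P$ specifies counterfactuals
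$$L_a=f_L(a,W,U),\qquad Z_a=f_Z(a,W,U),\qquad Y_{a,z}=f_Y(a,z,W,U),$$
where the maps are measurable and $U$ is independent of $W$.

Write $\mathcal M$ for the class of all models with covariate law $\mu$. It permits arbitrary mediator–outcome confounding, which a trial meant to check an observational analysis must tolerate. Write $\mathcal M_0$ for the models in which the three maps depend on separate, mutually independent components of $U$. This is the classical setting, with independent errors and no intermediate confounding.

The natural exposure is taken to be unconfounded given $W$, with known law $g(\cdot\mid w)$. Allowing it to be unknown could only make inference harder.

### 2.1 Natural and Interventional Mediation Effects

Let $m(a,z,w)=E(Y_{a,z}\mid W=w)$, and let $p(\cdot\mid a,w)$ be the law of $Z_a$ given $W=w$. Fix a contrast $\lambda=\lambda_+-\lambda_-$, where $\lambda_\pm(\cdot\mid w)$ are known probability kernels on $\mathcal A^2$. Put
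$$\kappa(w,w')=\iint m(a,z,w)\,p(dz\mid a',w')\,\lambda(da,da'\mid w).$$
The interventional effect and its natural counterpart are
$$\psi(P)=\int\kappa(w,w)\,d\mu(w),\qquad \psi^N(P)=E\int Y_{a,Z_{a'}}\,\lambda(da,da'\mid W).$$
On $\mathcal M_0$ they coincide, and their common value is the mediation formula.

Point masses $\lambda_\pm$ give the static effects. For example, $\lambda=\delta_{(1,1)}-\delta_{(1,0)}$ gives an indirect effect. For a stochastic intervention $g_\delta$, the direct and indirect effects of Hejazi et al. (2023) correspond to
$$\lambda=\operatorname{diag}(g)-g_\delta\otimes g\qquad\text{and}\qquad\lambda=g_\delta\otimes g-\operatorname{diag}(g_\delta),$$
where $\operatorname{diag}(g)$ is the law of $(A,A)$ under $g$. Our lower bounds on rates require a contrast that involves mediation.

**A1 (Nondegenerate contrast).** The space $\mathcal Z$ has at least two points. There are measurable $\xi,\eta:\mathcal A\to[-1,1]$ and $\lambda_0>0$ such that, for all $w$,
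$$\Lambda(w):=\int\xi(a)\eta(a')\,\lambda(da,da'\mid w)\ge\lambda_0 .$$

Static direct and indirect effects satisfy A1. So do the stochastic effects, whenever $g_\delta(\mathcal A_0\mid w)\,g(\mathcal A_0^c\mid w)\ge\lambda_0$ for some set $\mathcal A_0$: take $\xi=\pm1_{\mathcal A_0}$ and $\eta=1_{\mathcal A_0^c}$.

### 2.2 Trials and Honest Intervals

A *trial* samples $n$ independent participants and observes their covariates. For each participant, the investigator may

1. choose an exposure $a$ and observe $(L_a,Z_a)$;
2. then choose a mediator value $z$ and observe $Y_{a,z}$.

Choosing $z=Z_a$ leaves the mediator alone. Steps for different participants may be interleaved or omitted. Every choice may depend on external randomization and on everything observed so far.

An *oracle* is stronger: it may evaluate any finite number of counterfactuals for each participant. An oracle can estimate $\psi^N$ by a sample mean.

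A closed random interval $C_n$ is *honest* for an estimand $\Psi$ on a class of models if $P\{\Psi(P)\in C_n\}\ge1-\alpha$ throughout the class. We fix $\alpha<1/2$. Unless another class is named, the class is $\mathcal M$. Procedures may use $\mu$.

### 2.3 Transfer of Coverage

The law $\mu$ is atomless as soon as one covariate is continuously distributed.

**Theorem 1 (Transfer).** *Let $\mu$ be atomless. An interval computed from a trial or an oracle is honest for $\psi$ on $\mathcal M_0$ if and only if it is honest for $\psi^N$ on $\mathcal M$.*

Coverage of the interventional effect in the classical models thus forces coverage of the natural effect in every model. This includes models with unmeasured intermediate confounders. There are three consequences.

First, redefining the estimand does not help. Theorem 1 applies to any proposal that reduces to the mediation formula on $\mathcal M_0$.

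Second, if no individual has an indirect effect, every honest interval for the interventional indirect effect contains zero with probability at least $1-\alpha$. A trial therefore cannot certify the spurious effects constructed by Miles (2023).

Third, the obstacle is not missing counterfactual data, since it persists for an oracle.

The theorem extends to data-dependent sample sizes. For finite post-baseline spaces and Euclidean $W$, it is enough to require coverage at those members of $\mathcal M_0$ whose conditional probabilities are positive and infinitely differentiable. Both extensions are proved in Section S2.

## 3 Optimality theory for inference from trials

We now find exactly how short an honest interval can be. Theorems 2, 3 and 6 use the following condition.

**A2 (Categorical variables).** The spaces $\mathcal A,\mathcal L,\mathcal Z,\mathcal Y$ are finite.

Under A2, a participant's counterfactuals form one of finitely many response types. Let $\Delta$ be the simplex of laws on types, and let $\nu_w\in\Delta$ be the law given $W=w$. Collect the single-world probabilities in the vector
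$$q_w(a,z,l,z',y)=P(L_a=l,\ Z_a=z',\ Y_{a,z}=y\mid W=w).$$
Then $q_w=\Gamma\nu_w$ for a fixed linear map $\Gamma$. Put $Q=\Gamma\Delta$. For vectors, $|\cdot|$ denotes the $\ell_1$ norm.

Call an estimand *local* if
$$\Psi(P)=\int\phi(w,\nu_w)\,d\mu(w),$$
where $\phi$ is measurable, $|\phi|\le1$, and $\phi(w,\cdot)$ is Lipschitz uniformly in $w$. The natural effect is local with $\phi$ linear in $\nu$. The interventional effect is local with $\phi$ quadratic.

For $q\in Q$ define
$$\phi^-(w,q)=\min\Big\{\int\phi(w,\nu)\,\Pi(d\nu):\ \Pi\text{ a law on }\Delta,\ \ \Gamma\!\int\nu\,\Pi(d\nu)=q\Big\},$$
and define $\phi^+$ as the corresponding maximum. Finally, set
$$I(P)=\Big[\int\phi^-(w,q_w)\,d\mu,\ \int\phi^+(w,q_w)\,d\mu\Big].$$

**Theorem 2 (Shortest honest interval).** *Assume A2. Let $\mu$ be atomless and $\Psi$ local.*

*(a) Every honest interval from every trial satisfies $P(t\in C_n)\ge1-\alpha$ for all $n$, all $P\in\mathcal M$ and all $t\in I(P)$.*

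*(b) The trial that assigns $(a,z)$ uniformly at random admits intervals that are honest for every $n$ and whose endpoints converge in probability to those of $I(P)$, for every $P$.*

For the natural effect, the theorem returns its sharp experimental bounds, which we denote by $I^N(P)$. The integrands of $\psi$ and $\psi^N$ agree at the vertices of $\Delta$. Restricting $\Pi$ to the vertices shows that the interval for the interventional effect satisfies
$$I(P)\supseteq I^N(P)\qquad\text{for every }P. \tag{1}$$
Section 5 shows that the inclusion can be strict. Thus the identified estimand can require a longer interval than the unidentified one.

Semiparametric analyses usually claim only asymptotic coverage at each fixed model. This weaker requirement does not remove the difficulty. Identify a model with the map $w\mapsto\nu_w$, and use the metric $\int|\nu_w-\nu'_w|\,d\mu$.

**Theorem 3 (Which estimands a trial can validate).** *Assume A2. Let $\mu$ be atomless and $\Psi$ local. Exactly one of the following holds.*

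*(i) There is a bounded measurable $\beta$ with $\phi(w,\nu)=\langle\beta(w),\Gamma\nu\rangle$ for almost every $w$ and all $\nu$. In this case a trial gives honest intervals of length $O(n^{-1/2})$.*

*(ii) For every sequence of trial intervals satisfying $\liminf_nP\{\Psi(P)\in C_n\}\ge1-\alpha$ at each $P\in\mathcal M$, there is an open dense set of models at which the length of $C_n$ does not tend to zero in probability.*

*Under A1, the interventional effect falls in case (ii).*

Case (i) consists of linear combinations of single-world means, such as total and controlled direct effects. For Euclidean $W$, smooth models are dense. In case (ii), therefore, no pointwise valid procedure can shrink even at all smooth models.

When the mediator is continuous, all information is lost.

**Theorem 4 (Continuous mediators).** *Let $\mu$ be atomless and $\mathcal A=\{0,1\}$. Let $\lambda_+$ and $\lambda_-$ be point masses at two distinct fixed pairs. Suppose that every $p(\cdot\mid a,w)$ is atomless under $P$. Then every honest interval for $\psi$ from every trial satisfies $P(t\in C_n)\ge1-\alpha$ for all $t\in[-1,1]$.*

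This includes the overall effect $\lambda=\delta_{(1,1)}-\delta_{(0,0)}$. Its natural counterpart is the average treatment effect, which an ordinary two-arm trial estimates at rate $n^{-1/2}$.

## 4 Optimal estimation and statistical inference

Informative inference becomes possible when covariate profiles recur, or when nearby profiles behave alike. One design is rate optimal in both situations.

### 4.1 The Yoked Estimator

We borrow the idea of giving one subject the experience of another from the yoked controls of experimental psychology (see Church, 1964). Fix disjoint cells $E_1,\dots,E_k\subseteq\mathcal W$ with masses $\mu_j>0$ and conditional laws $\bar\mu_j$. Fix weights $K_j$ on $E_j^2$ with $|K_j|\le\bar K$.

1. Within each cell, pair participants in order of enrollment. Let $N_j$ be the number of pairs in $E_j$. Each pair has a recipient with covariates $w$ and a donor with covariates $w'$.
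2. For each pair, draw a fair sign $\varsigma$ and then $(a,a')\sim\lambda_\varsigma(\cdot\mid w)$.
3. Give the donor exposure $a'$ and record the donor's mediator.
4. Give the recipient exposure $a$ and the donor's mediator value. Record the outcome $Y$ and put $T=2\varsigma Y$.

By construction, $E(T\mid w,w')=\kappa(w,w')$. Define
$$\hat\psi=\sum_{j=1}^k\frac{\mu_j}{EN_j}\sum_{\text{pairs in }E_j}K_j(w,w')\,T .$$

**Lemma 1 (Moments).** *For $n\ge2$ and every $P\in\mathcal M$,*
$$E\hat\psi=\sum_j\mu_j\iint K_j\,\kappa\,d\bar\mu_j\,d\bar\mu_j,\qquad \operatorname{Var}\hat\psi\le48\bar K^2\Big(\frac1n+\frac k{n^2}\Big).$$

### 4.2 Minimax Rates over All Designs

For a class $\mathcal M'$, let
$$R_n(\mathcal M')=\inf\ \sup_{P\in\mathcal M'}E|\tilde\psi-\psi(P)|,$$
where the infimum is over all trials of size $n$ and all estimators $\tilde\psi$. Let $S_k$ be $\mathcal W$ with its $k$ heaviest atoms removed, or with all atoms removed if there are fewer than $k$.

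For $s>0$, let $r$ be the largest integer strictly below $s$. The Hölder norm $\|f\|_s$ is the maximum of the sup norms of the derivatives of order at most $r$ and the $(s-r)$-Hölder constants of those of order $r$. Fix $s_1,s_2>0$ and $B\ge2$.

**A3 (Regular design and contrast).** The law $\mu$ has a density on $[0,1]^d$ with values in $[1/B,B]$. Moreover, $\lambda(da,da'\mid w)=\ell(a,a',w)\,\pi(da,da')$ for a probability measure $\pi$, with $\|\ell(a,a',\cdot)\|_{s_1}\le B$.

Let $\mathcal M(s_1,s_2)$ consist of the models satisfying
$$\|m(a,z,\cdot)\|_{s_1}\le B,\qquad\Big\|\int u(z)\,p(dz\mid a,\cdot)\Big\|_{s_2}\le B$$
for all $a$, all $z$ and all measurable $u$ with $|u|\le1$. Smoothness is imposed only in the baseline covariates.

**Theorem 5 (Minimax rates).** *Assume A1 and $n\ge2$.*

*(a) For every $\mu$, with constants depending only on $\lambda_0$,*
$$R_n(\mathcal M)\asymp n^{-1/2}+\min_{k\ge0}\Big\{\mu(S_k)+\frac{\sqrt k}{n}\Big\}.$$

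*(b) Under A3, with $s=s_1+s_2$ and constants depending only on $(\lambda_0,B,d,s_1,s_2)$,*
$$R_n\{\mathcal M(s_1,s_2)\}\asymp n^{-1/2}+n^{-2s/(2s+d)}.$$

*Yoked trials attain both rates. Both lower bounds also hold for oracles.*

By Markov's inequality, there are honest intervals on these classes with lengths of the same orders. Part (a) shows that uniformly consistent estimation without modeling assumptions is possible exactly when $\mu$ is purely atomic. Part (b) gives root-$n$ inference exactly when $s_1+s_2\ge d/2$.

The exponent in (b) is familiar from quadratic and bilinear functionals of $d$ variables (Bickel and Ritov, 1988; Robins et al., 2009). The new point is that it is attained with $d$ counting only the baseline covariates. The mediators and intermediate confounders may be infinite dimensional, and the outcome may depend on them in any measurable way. Passing information between participants is necessary for this.

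**Proposition 1 (Failure of conventional designs).** *Let $W$ be constant, $\mathcal A=\{0,1\}$ and $|\mathcal Z|\ge2n+1$. Let $\lambda$ be $\delta_{(1,1)}-\delta_{(1,0)}$ or $\delta_{(1,0)}-\delta_{(0,0)}$. If no participant's assignments depend on another's post-baseline data, then every estimator has maximal risk at least $1/4$.*

In the same setting, the yoked estimator has risk at most $7n^{-1/2}$.

### 4.3 From Bounds to Point Estimation

For a measurable $S\subseteq\mathcal W$, define
$$I_S(P)=\int_{S^c}\phi(w,\nu_w)\,d\mu+\Big[\int_S\phi^-(w,q_w)\,d\mu,\ \int_S\phi^+(w,q_w)\,d\mu\Big].$$
This interval uses the true effect outside $S$ and the bounds of Theorem 2 on $S$.

**Theorem 6 (A trial resolves $n^2$ profiles).** *Assume A2, take $\Psi=\psi$, and let $\mu$ be arbitrary. Let $k\ge1$ and $n\ge4$.*

*(a) For every honest trial interval, every $P$ and every $t\in I_{S_k}(P)$,*
$$P\{\operatorname{dist}(t,C_n)\le1/n\}\ge1-\alpha-2n^2/k .$$

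*(b) For every measurable working guess $\tilde q:\mathcal W\to Q$, there is a trial with an honest interval having the following property. For every $P$, with probability at least $1-\alpha$, its endpoints are within*
$$C\Big\{n^{-1/2}+\frac{\sqrt k}n+\int_{S_k}|\tilde q_w-q_w|\,d\mu\Big\}$$
*of those of $I_{S_k}(P)$. Here $C$ depends only on $\alpha$ and the finite spaces.*

For $k\gg n^2$, no trial improves on $I_{S_k}(P)$. For $k\ll n^2$, an accurate working guess attains it, and an inaccurate one does not affect coverage.

## 5 Application to binary mediation trials

Consider the indirect effect $\lambda=\delta_{(1,1)}-\delta_{(1,0)}$. In both examples, $W$ is independent of all counterfactuals, although the investigator does not know this.

*A strong effect that cannot be confirmed.* Let all counterfactuals be independent, with
$$Z_a\sim\text{Bernoulli}(0.3+0.4a),\qquad Y_{a,z}\sim\text{Bernoulli}(0.3+0.4z).$$
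Then $\psi=\psi^N=0.16$ and $EY_{1,Z_1}=0.58$. We may couple $Z_0$ with $(Y_{1,0},Y_{1,1})$ without changing $q$. Taking $Y_{1,1}\ge Z_0$ and $Y_{1,0}\le1-Z_0$ gives $EY_{1,Z_0}=0.6$. Taking $Y_{1,1}=1-Z_0$ and $Y_{1,0}=Z_0$ gives $EY_{1,Z_0}=0$. By (1),
$$I(P)\supseteq[-0.02,\ 0.58].$$
Both links have risk differences of 40 percentage points. Nevertheless, with continuous $W$, an honest interval excludes zero with probability at most $\alpha$, at every sample size.

Discretizing the covariates need not help. The application in Hejazi et al. (2023) concerns a trial arm of 287 participants with about two dozen baseline covariates. As a stylized counterpart, take $n=287$ and let $W$ consist of 24 fair bits. Apply Lemma S3 with $t=-0.02$ and $\varepsilon=0.02$. In the model above, an honest 95% interval lies entirely above zero with probability at most $0.053$, whatever the design.

*Only the natural effect can be signed.* Let $Z_0=0$, $Z_1=L_1\sim\text{Bernoulli}(1/4)$ and $Y_{1,z}=1\{z=L_1\}$. Since $Z_0$ is degenerate, $q$ determines the natural effect, and $I^N(P)=\{1/4\}$. The interventional effect is $5/8-3/4=-1/8$, so $I(P)\supseteq[-1/8,1/4]$. With continuous $W$, honest intervals for the natural effect can shrink to a point. Those for the interventional effect exclude zero with probability at most $\alpha$.

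## 6 Discussion

Interventional effects are identified by experiments, but with rich covariates randomization alone cannot validate them. What a trial establishes about them without modeling assumptions, it also establishes about natural effects. Their experimental advantage is real once profiles recur or quantitative smoothness is assumed, and Theorems 5 and 6 measure it.

These results suggest a choice in practice. An investigator who wants a guarantee from randomization alone can define the mediator draws within a few strata and run a yoked trial. The resulting estimand will generally differ from the fully adjusted mediation formula. An investigator who wants the fully adjusted effect should report the restriction on covariate dependence among the assumptions of the trial. Separable effects (Robins and Richardson, 2010) avoid this choice by introducing new interventions on components of the exposure, which lie outside the trials studied here.

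Two questions remain open. First, the upper bounds in Theorems 5 and 6 use the covariate distribution, as is possible when participants are sampled from a registry. The lower bounds continue to hold when it is unknown, but we have not determined the optimal rates in that case. Second, Theorems 1 and 5 allow continuous exposures, whereas the exact interval in Theorem 2 is established only for categorical ones.

## Supplementary Materials

### S1 Absorbing noise into covariates

Write $c(S)=\sum_{w\in S}\mu(\{w\})^2$. Suppose that $U=(V,U_0)$ under $P$, with independent components. For a measurable function $v$ on $S$ with finitely many values, let $P_v$ be the model that replaces $V$ by $v(W)$ whenever $W\in S$.

**Lemma S1.** *Suppose that, for all such $v$,*
$$\Psi(P_v)=t_0+\int_S\chi(w,v(w))\,d\mu,$$
*where $\chi$ is measurable and $|\chi|\le1$. Put $t=t_0+\int_SE\chi(w,V)\,d\mu$. If an interval from a trial or an oracle has coverage at least $1-\alpha$ at every $P_v$, then for all $\varepsilon>0$,*
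$$P\{\operatorname{dist}(t,C_n)\le\varepsilon\}\ge1-\alpha-c(S)\,(n^2/2+\varepsilon^{-2}). \tag{2}$$
*In particular, $P(t\in C_n)\ge1-\alpha$ if $c(S)=0$.*

*Proof.* Fix $c'>c(S)$. Isolate finitely many large atoms of $S$ and split the remainder into small pieces. This gives a finite partition $E_1,\dots,E_J$ of $S$ with $\sum_j\mu(E_j)^2\le c'$. Draw independent copies $v_1,\dots,v_J$ of $V$, and set $v=v_j$ on $E_j$.

The random number $\Psi(P_v)$ has mean $t$ and variance at most $c'$. Draw $v$ and then sample from $P_v$. By coverage and Chebyshev's inequality, $\operatorname{dist}(t,C_n)\le\varepsilon$ with probability at least $1-\alpha-c'\varepsilon^{-2}$.

Now condition on $W_1,\dots,W_n$. If no two fall in the same $E_j$, the values that replace $V$ are independent copies of $V$. On this event the participants, with all their counterfactuals, can be coupled to equal a sample from $P$. The event fails with probability at most $n^2c'/2$. Letting $c'\downarrow c(S)$ proves (2). For the last claim, let $\varepsilon\downarrow0$ and use that $C_n$ is closed. ∎

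### S2 Proof of Theorem 1

Honesty for $\psi^N$ on $\mathcal M$ implies honesty for $\psi$ on $\mathcal M_0$, since the estimands agree there.

Conversely, fix $P\in\mathcal M$ and apply Lemma S1 with $V=U$ and $S=\mathcal W$. Under $P_v$ all counterfactuals are functions of $W$, so $P_v\in\mathcal M_0$. The hypothesis of the lemma holds with $t_0=0$ and
$$\chi(w,u)=\int f_Y\{a,f_Z(a',w,u),w,u\}\,\lambda(da,da'\mid w).$$
Here $t=\psi^N(P)$ and $c(\mathcal W)=0$. ∎

For a data-dependent sample size that is finite almost surely, report $[-1,1]$ whenever more than $n$ participants are needed. Apply the theorem to this procedure and let $n\to\infty$.

Under A2, the set of models at which a given interval has coverage at least $1-\alpha$ is closed, as shown in Section S4. Coverage on a dense subset of $\mathcal M_0$ therefore suffices. For Euclidean $W$, the positive smooth models are dense in $\mathcal M_0$, since each of the three independent kernels can be approximated in $L_1(\mu)$.

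### S3 Proof of Theorem 2

We use two standard facts.

- *Hoffman's bound* (Hoffman, 1952). There is a constant $H$, depending only on $\Gamma$, such that for all $\nu\in\Delta$ and $q'\in Q$, some $\nu'\in\Delta$ satisfies $\Gamma\nu'=q'$ and $|\nu-\nu'|\le H|\Gamma\nu-q'|$.
- *Measurable minimization* (Aliprantis and Border, 2006, Theorem 18.19). Suppose that $F(w,x)$ is measurable in $w$ and continuous in $x$, where $x$ ranges over a compact metric space. Then $\min_xF(w,x)$ is measurable and has a measurable minimizer.

Let $D=|\mathcal A||\mathcal Z|$. The coordinates of every $q\in Q$ sum to $D$. By Carathéodory's theorem, the extrema defining $\phi^\pm$ are attained by laws with a bounded number of atoms. The function $\phi^-(w,\cdot)$ is convex, and $\phi^+(w,\cdot)$ is concave.

**Lemma S2.** *There is a constant $B_0$ such that $\phi^\pm(w,\cdot)$ are $B_0$-Lipschitz on $Q$. There are also measurable vectors $\beta^\pm(w,q)$, with entries in $[-B_0,B_0]$, such that for all $q'\in Q$,*
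$$\langle\beta^-(w,q),q'\rangle\le\phi^-(w,q'),\qquad\langle\beta^+(w,q),q'\rangle\ge\phi^+(w,q'),$$
*with equality at $q'=q$.*

*Proof.* It suffices to treat $\phi^-$. For nonnegative vectors $x$, put $\Phi(x)=|x|\,\phi(w,x/|x|)$ and $\Phi(0)=0$. This function is $B_1$-Lipschitz, where $B_1$ is one plus twice the Lipschitz constant of $\phi$. Moreover,
$$\phi^-(w,q)=\min\Big\{\sum_j\Phi(x_j):\ x_j\ge0,\ \Gamma\sum_jx_j=q\Big\}.$$

Take a minimizer with sum $\nu$. Given $q'\in Q$, take $\nu'$ from Hoffman's bound. For each type $r$ with $\nu(r)>0$, multiply the $r$th coordinate of every $x_j$ by $\nu'(r)/\nu(r)$. If $\nu(r)=0$, place the mass $\nu'(r)$ in $x_1$. The new vectors $x'_j$ sum to $\nu'$ and satisfy $\sum_j|x_j-x'_j|=|\nu-\nu'|$. Hence
$$\phi^-(w,q')\le\phi^-(w,q)+B_1H|q-q'|.$$

The function $y\mapsto\min_{q'\in Q}\{\phi^-(w,q')+B_1H|y-q'|\}$ is a convex Lipschitz extension to the whole space. At $q$ it has a subgradient with entries bounded by $B_1H$. The intercept of the supporting affine function is bounded, and it can be absorbed into the slope because coordinates sum to $D$ on $Q$. This gives $\beta^-$.

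The function $\phi^-$ is measurable in $w$ and continuous in $q$. A measurable choice of $\beta^-$ is obtained by minimizing, over the cube of side $2B_0$,
$$\max_{q'\in Q}\{\langle\beta,q'\rangle-\phi^-(w,q')\}_++|\langle\beta,q\rangle-\phi^-(w,q)|.\qquad∎$$

**Lemma S3.** *Assume A2 and let $\Psi$ be local. Suppose that a trial interval has coverage at least $1-\alpha$ at every model whose type laws agree with those of $P$ outside $S$. Then (2) holds for every $t\in I_S(P)$.*

*Proof.* The law of the trial data depends on a model only through $q$. To see this, condition on the covariates and the external randomization. A given transcript occurs exactly when each participant's type agrees with that participant's record. Participants are independent, and each such probability is a coordinate of $q_{W_i}$ or a sum of coordinates.

For $w\in S$, choose finitely supported laws attaining $\phi^\pm(w,q_w)$. They can be chosen measurably, by minimizing the total error in the constraint and in the objective value. Mix the two laws with a constant weight to obtain laws $\Pi_w$ satisfying
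$$t=\int_{S^c}\phi(w,\nu_w)\,d\mu+\int_S\int\phi(w,\nu)\,\Pi_w(d\nu)\,d\mu .$$

Define a model $P'$ with independent uniform variables $V$ and $U_0$. On $S$, the variable $V$ selects $\nu(w,V)\sim\Pi_w$, and $U_0$ draws the type from $\nu(w,V)$. Outside $S$, the variable $U_0$ draws the type from $\nu_w$. Lemma S1 applies to $P'$ with $\chi(w,v)=\phi\{w,\nu(w,v)\}$. Since $P'$ and $P$ have the same $q$, the conclusion holds under $P$. ∎

Part (a) of Theorem 2 is Lemma S3 with $S=\mathcal W$.

For part (b), assign $(a,z)$ uniformly and record $X=(a,z,L_a,Z_a,Y_{a,z})$. Then $P(X=x\mid W=w)=q_w(x)/D$. For a fixed $\tilde q:\mathcal W\to Q$, define the scores $D\beta^\pm_X(W,\tilde q_W)$. They are bounded by $DB_0$. By Lemma S2, their conditional means $b^\pm(w)=\langle\beta^\pm(w,\tilde q_w),q_w\rangle$ satisfy
$$0\le\phi^-(w,q_w)-b^-(w)\le2B_0|\tilde q_w-q_w|,\qquad 0\le b^+(w)-\phi^+(w,q_w)\le2B_0|\tilde q_w-q_w|. \tag{3}$$

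Fit $\tilde q$ on the first $\lfloor n/2\rfloor$ participants. Average the two scores over the remaining $n_2$ participants, and move each average outward by
$$DB_0\{2\log(2/\alpha)/n_2\}^{1/2}.$$
By (3) and Hoeffding's inequality, the resulting interval contains $I(P)$ with probability at least $1-\alpha$. It is honest because $\Psi(P)\in I(P)$.

Identify $\mathcal W$ with a Borel subset of $[0,1]$. There are regression estimators that are $L_1(\mu)$-consistent for every law with a bounded response (Stone, 1977). Use one for each coordinate of $q$, and take the Euclidean projection onto $Q$. Then (3) shows that the endpoints converge. ∎

### S4 Proof of Theorem 3

Let $q^\circ$ be a relative interior point of $Q$, and let $P^\circ$ be a model with $q_w\equiv q^\circ$. The function $\phi^+(w,\cdot)-\phi^-(w,\cdot)$ is concave and nonnegative.

Suppose first that $I(P^\circ)$ is a point. For almost every $w$, this function vanishes at $q^\circ$, and hence on all of $Q$. Thus $\phi^+(w,\cdot)=\phi^-(w,\cdot)$ is affine, and $\phi(w,\nu)=\phi^-(w,\Gamma\nu)$. Statement (i) holds with $\beta(w)=\beta^-(w,q^\circ)$. The score $D\beta_X(W)$ is bounded and unbiased, so Hoeffding's inequality gives honest intervals of length $O(n^{-1/2})$. These intervals also show that (i) excludes (ii).

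Suppose instead that $I(P^\circ)$ has positive length. The length of $I(P)$ is continuous, concave and nonnegative as a function of $P$. Mixing with $P^\circ$ shows that it is positive on an open dense set $\mathcal O_1$.

Take a pointwise valid sequence $C_n$, fix $\alpha'\in(\alpha,1/2)$, and define
$$\mathcal F_N=\big\{P:\ P\{\Psi(P)\in C_n\}\ge1-\alpha'\text{ for all }n\ge N\big\}.$$
These sets cover $\mathcal M$. They are also closed. Indeed, if $P_i\to P$, then $\Psi(P_i)\to\Psi(P)$, and for fixed $n$ the sample laws converge in total variation. Coverage at each $P_i$ gives $P\{\operatorname{dist}(\Psi(P),C_n)\le\varepsilon\}\ge1-\alpha'$ for every $\varepsilon>0$, and hence coverage at $P$.

The model space is complete. By Baire's theorem, the union $\mathcal O_2$ of the interiors of the $\mathcal F_N$ is open and dense.

Fix $P\in\mathcal O_1\cap\mathcal O_2$. Some $\mathcal F_N$ contains a ball of radius $r>0$ about $P$. Choose $S$ with $0<\mu(S)<r/2$ on which $\phi^+(w,q_w)>\phi^-(w,q_w)$. Every model that agrees with $P$ outside $S$ lies in this ball. Apply Lemma S3 to both endpoints of $I_S(P)$. For all $n\ge N$, the interval $C_n$ contains the nondegenerate interval $I_S(P)$ with probability at least $1-2\alpha'>0$. This proves (ii).

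Finally, case (i) provides a uniformly consistent estimator. Under A1, Theorem 5(a) rules this out for $\psi$ when $\mu$ is atomless. ∎

### S5 Proof of Theorem 4

Fix $t\in[-1,1]$ and an integer $N\ge2$. Let $V=(U^{a,j}:a\in\{0,1\},\,j\le N)$ consist of independent copies of $U$. Let $U_0$ consist of a uniform index $J\le N$ and Bernoulli variables $X_{a,a'}$, all independent. Choose their means so that $\int EX_{a,a'}\,d\lambda=t$.

Let $P''$ be the model that uses $U^{a,J}$ in place of $U$ under exposure $a$. A participant receives only one exposure, chosen before any of that participant's counterfactuals are seen. Every trial therefore has the same law under $P''$ as under $P$.

Put $z^{a',j}=f_Z(a',W,U^{a',j})$. These $2N$ points are almost surely distinct. Obtain $P'$ from $P''$ by setting
$$Y_{a,z}=X_{a,a'}\qquad\text{whenever }z=z^{a',j}\text{ for some }j\ne J,$$
with ties broken in a fixed order.

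Under $P''$, given the covariates and the indices $J$, the trial is independent of the unused copies $U^{a',j}$, $j\ne J$. The corresponding points have atomless laws. With probability zero, therefore, is any participant assigned one of that participant's modified points. So the trial also has the same law under $P'$ as under $P$.

Let $\chi(w,v)$ be the value of $\kappa(w,w)$ in $P'$ when $V$ is frozen at $v$. A mediator draw for exposure $a'$ is then $z^{a',J'}$, where $J'$ is an independent copy of $J$. Unless $J'=J$, the resulting outcome is $X_{a,a'}$. Hence
$$t_N:=\int E\chi(w,V)\,d\mu\qquad\text{satisfies}\qquad|t_N-t|\le2/N.$$
Lemma S1 gives $P(t_N\in C_n)=P'(t_N\in C_n)\ge1-\alpha$. Let $N\to\infty$ and use that $C_n$ is closed. ∎

### S6 Lemma 1 and the upper bounds in Theorem 5

*Proof of Lemma 1.* Put $\tau_j=\iint K_j\kappa\,d\bar\mu_j\,d\bar\mu_j$, so that $|\tau_j|\le\bar K$. Given the participants' cell labels, the terms $K_jT$ are independent, with means $\tau_j$ and second moments at most $4\bar K^2$. This gives the formula for the mean. It also bounds the expected conditional variance by $4\bar K^2\sum_j\mu_j^2/EN_j$.

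The conditional mean is $\sum_j\mu_j\tau_jN_j/EN_j$. Deleting a participant from $E_j$ changes $N_j$ only when the cell count is even, and then by one. In that case the cell has $2N_j$ participants. The Efron–Stein inequality therefore bounds the variance of the conditional mean by $2\bar K^2\sum_j\mu_j^2/EN_j$.

For an integer $r\ge0$ we have $\lfloor r/2\rfloor\ge(r-1\{r\ge1\})/2$. Consequently,
$$EN_j\ge\frac{\mu_j}2\sum_{i=0}^{n-1}\{1-(1-\mu_j)^i\}\ge\frac{(n-1)\mu_j}{4}\{1-(1-\mu_j)^n\}\ge\frac{(n\mu_j)^2}{8(1+n\mu_j)}.$$
The second step uses concavity in $i$. The third uses $n\ge2$ and $(1-\mu_j)^n\le(1+n\mu_j)^{-1}$. Thus $\sum_j\mu_j^2/EN_j\le8(k/n^2+1/n)$, and the variance bound follows. ∎

*Upper bound in (a).* Use the $k$ heaviest atoms as cells, with $K_j=1$. The bias is at most $\mu(S_k)$. The standard deviation is at most $7(n^{-1/2}+\sqrt k/n)$.

*Upper bound in (b).* Use $k=h^{-d}$ cubes of side $h$. Let $K_j$ be the projection kernel in $L_2(\bar\mu_j)$ onto polynomials of degree at most $\lceil\max(s_1,s_2)\rceil$. After rescaling to the unit cube, $\bar\mu_j$ has a density between $B^{-2}$ and $B^2$. Hence the $K_j$ are bounded by a constant $\bar K$.

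The error $\psi-E\hat\psi$ equals $\sum_j\mu_j\mathcal D_j(\kappa)$, where
$$\mathcal D_j(\kappa)=\int\Big\{\kappa(w,w)-\int K_j(w,w')\kappa(w,w')\,d\bar\mu_j(w')\Big\}\,d\bar\mu_j(w).$$
On $E_j$, write $\ell(a,a',w)\,m(a,z,w)$ as its Taylor polynomial in $w$ plus a remainder bounded by $Ch^{s_1}$, uniformly in $(a,a',z)$. Integrating against $p(dz\mid a',w')\,\pi(da,da')$ gives a decomposition $\kappa=\kappa_1+\kappa_2$.

The function $\kappa_1$ is a polynomial in $w$ whose coefficients are bounded functions of $w'$. Integrating first over $w$ and using the reproducing property gives $\mathcal D_j(\kappa_1)=0$.

For fixed $w$, apply the smoothness condition on $p$ with $u$ proportional to the remainder. This gives $\|\kappa_2(w,\cdot)\|_{s_2}\le Ch^{s_1}$. On $E_j$, the function $\kappa_2(w,\cdot)$ is therefore within $Ch^{s}$ of a polynomial that $K_j$ reproduces. Hence $|\mathcal D_j(\kappa_2)|\le C(1+\bar K)h^s$.

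By Lemma 1, the risk is at most $C(h^s+n^{-1/2}+h^{-d/2}/n)$. Take $h\asymp n^{-2/(2s+d)}$. ∎

### S7 Lower bounds in Theorem 5

We use a two-mixture argument of the kind in Robins et al. (2009).

*A submodel.* Take functions $F,G$ on $\mathcal W$ bounded in absolute value by $1/4$. Given $W=w$, draw $(X_1,X_2)\in\{-1,1\}^2$ with probabilities
$$\{1+x_1F(w)+x_2G(w)\}/4 .$$
Fix distinct $z_0,z_1\in\mathcal Z$. Put $\sigma(z_1)=1$ and $\sigma(z)=-1$ otherwise. With independent uniform variables $U_1,U_2$, let $L_a$ be constant and set
$$Z_a=\begin{cases}z_1&\text{if }U_1\le\{1+\eta(a)X_2\}/2,\\ z_0&\text{otherwise,}\end{cases}\qquad Y_{a,z}=1\big[U_2\le\{1+\sigma(z)\xi(a)X_1\}/2\big].$$
Then $m=(1+\sigma\xi F)/2$ and $p(z_1\mid a,w)=\{1+\eta(a)G(w)\}/2$. Since $\lambda$ has total mass zero,
$$\psi=\frac12\int\Lambda FG\,d\mu .$$

Every trial and every oracle can be simulated from the independent triples $(W_i,X_{1i},X_{2i})$. It is therefore enough to consider those data. Suppose that two priors give $\psi=\gamma$ and $\psi=-\gamma$, and that their mixtures have Kullback–Leibler divergence at most $1/2$. By Pinsker's inequality, the minimax risk is then at least $\gamma/2$.

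*The parametric term.* Take $F\equiv1/4$ and $G\equiv\pm1/(8\sqrt n)$. The divergence is at most $1/8$. The risk is therefore at least a constant times $\lambda_0n^{-1/2}$, in both parts of the theorem.

*Two mixtures.* Take disjoint cells $E_j$ with $\mu_j\le1/n$. Take functions $b_j$ supported on $E_j$ with $|b_j|\le1$, and amplitudes $\epsilon_j,\epsilon'_j\in[0,1/4]$. With independent fair signs $e_j$, let
$$F=\sum_je_j\epsilon_jb_j,\qquad G=\pm\sum_je_j\epsilon'_jb_j .$$
Under these two priors, $\psi=\pm\gamma$, where
$$\gamma\ge\frac{\lambda_0}2\sum_j\epsilon_j\epsilon'_j\int b_j^2\,d\mu. \tag{4}$$

Given the covariates, the cells are independent. In a cell with $r$ participants, the mixture densities relative to the uniform law are
$$p_\pm=E_e\prod_{i=1}^r\big\{1+e\,b_j(W_i)(\epsilon_jx_{1i}\pm\epsilon'_jx_{2i})\big\}\ge2^{-r}.$$
Their difference is
$$p_+-p_-=2\sum_{I,J}\ \prod_{i\in I}\epsilon_jb_j(W_i)x_{1i}\prod_{i\in J}\epsilon'_jb_j(W_i)x_{2i},$$
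where the sum is over disjoint sets $I,J$ that both have odd size. The monomials in the $x$'s are orthonormal, so
$$\|p_+-p_-\|_2^2\le4r(r-1)(\epsilon_j\epsilon'_j)^2(9/8)^{r-2}.$$
The $\chi^2$ divergence in the cell is therefore at most $16r(r-1)(\epsilon_j\epsilon'_j)^2(9/4)^{r-2}$. Since $r$ is binomial and $n\mu_j\le1$,
$$E\{r(r-1)(9/4)^{r-2}\}\le e^{5/4}n^2\mu_j^2 .$$
Kullback–Leibler divergence is bounded by $\chi^2$ divergence and adds over cells. Thus
$$\mathrm{KL}\le56\,n^2\sum_j(\mu_j\epsilon_j\epsilon'_j)^2. \tag{5}$$

*Part (a).* Let $k^*$ be the least $k$ with $\mu(S_k)\le\sqrt k/n$. The minimum in the theorem is at most $2\sqrt{k^*}/n$. If $k^*\le4n$, the parametric term suffices.

Otherwise, put $k=k^*-1\ge4n$ and $\theta=1/(n\sqrt k)$, so that $\mu(S_k)>k\theta$. There are $\lfloor k/2\rfloor$ disjoint cells with masses in $[\theta,1/n]$:

- If the $k$th heaviest atom has mass at least $\theta$, use atoms with ranks in $(k/2,k]$. Their masses are at most $2/k$.
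- Otherwise, every atom of $S_k$ is lighter than $\theta$. Successively remove from $S_k$ sets with masses in $[\theta,2\theta]$.

Take $b_j=1_{E_j}$ and $\epsilon_j=\epsilon'_j=\frac14\sqrt{\theta/\mu_j}$. Then (5) is at most $28/256$. By (4),
$$\gamma\ge\lambda_0\lfloor k/2\rfloor\theta/32\gtrsim\lambda_0\sqrt{k^*}/n .$$

*Part (b).* Only $s<d/2$ remains. Use cubes of side
$$h=1/\lceil B^{1/d}n^{2/(2s+d)}\rceil,$$
so that $\mu_j\le Bh^d\le1/n$. Let the $b_j$ be rescaled copies of a nonzero smooth function with compact support in the open unit cube. Put $\epsilon_j=c_0h^{s_1}$ and $\epsilon'_j=c_0h^{s_2}$.

For a small constant $c_0$, we have $\|F\|_{s_1},\|G\|_{s_2}\le1$, so all the models lie in $\mathcal M(s_1,s_2)$. The bound (5) is at most $56Bc_0^4n^2h^{2s+d}\le1/2$. By (4), $\gamma\gtrsim h^s\asymp n^{-2s/(2s+d)}$. ∎

### S8 Proofs of Theorem 6 and Proposition 1

*Theorem 6(a).* Every atom in $S_k$ has mass at most $1/k$, so $c(S_k)\le1/k$. Apply Lemma S3 with $\varepsilon=1/n$.

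*Theorem 6(b).* Use half the participants for a yoked trial on the atoms in $S_k^c$. By Lemma 1 and Chebyshev's inequality, this estimates $\int_{S_k^c}\kappa(w,w)\,d\mu$ to within $C(n^{-1/2}+\sqrt k/n)$, except with probability $\alpha/2$.

Assign $(a,z)$ uniformly to the other half, and average the two scores
$$1\{W\in S_k\}\,D\beta^\pm_X(W,\tilde q_W).$$
By Hoeffding's inequality, both averages are within $Cn^{-1/2}$ of their means, except with probability $\alpha/2$.

Add the yoked estimate to each average, and move the two sums outward by the total of the error bounds. By (3), with probability at least $1-\alpha$ the resulting interval contains $I_{S_k}(P)$ and has the stated accuracy. It is honest because $\psi(P)\in I_{S_k}(P)$. ∎

*Proposition 1.* Fix $z_0$, and draw $z^*$ uniformly from $2n$ other points of $\mathcal Z$. For $b\in\{0,1\}$, consider the model with constant $L_a$ and
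$$Z_0=z^*,\qquad Z_1=z_0,\qquad Y_{0,z}=0,\qquad Y_{1,z}=b\,1\{z=z^*\}.$$
The two values of $b$ give effects that differ by one.

A participant assigned exposure 1 reveals nothing about $z^*$ before the mediator is chosen. The probability that anyone is assigned $(1,z^*)$ is therefore at most $1/2$. If nobody is, the data are the same for both values of $b$. The average risk of any estimator is thus at least $1/4$. ∎
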